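# The Value of a Second Opinion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal consults two informed, biased experts who speak once each, in turn. Krishna and Morgan (2001) showed that, among monotone equilibria, a second expert biased in the same direction is useless. We study all equilibria, including mixed and non-monotone ones. In the uniform–quadratic model we find the principal's unique best outcome for every pair of biases. With like biases, she should listen only to the less biased expert. With opposing biases, she learns the state outside an end interval fixed by the second speaker's bias, and that interval is partitioned according to the first speaker's bias. Beyond the uniform–quadratic model, the like-bias conclusion is false, even under the Crawford–Sobel regularity condition. Without that condition, two like-biased experts can reveal almost everything although each alone reveals almost nothing. For a fixed smooth prior, any gain vanishes to first order in the bias.

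## 1 Introduction

A patient who suspects that her surgeon likes to operate can ask a second surgeon. The second surgeon reads the first one's report and gives his own view. If he is even keener to operate, the visit seems pointless: he will hardly expose an exaggeration that he would have made himself.

Krishna and Morgan (2001) turned this reasoning into a theorem. It is usually stated without qualification: when two experts are biased in the same direction, it never pays to consult both. But the theorem concerns *monotone* equilibria, in which the action rises with the state, and the game has other equilibria. A keen second expert can replace a moderate recommendation with a drastic one. To prevent this, the first expert may recommend very little in states where he would like something moderate. The action then falls as the state rises. This paper asks whether the principal can gain from such equilibria, and what her best equilibrium is.

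**The uniform–quadratic model.** We solve the leading case completely (Theorem 4.1). Write $b_1,b_2$ for the biases of the first and second speakers. Write $W(r,b)$ for the loss in the finest one-expert equilibrium on an interval of length $r$. The smallest equilibrium loss is

$$
L^*=\begin{cases}
W\big(1,\ \min\{|b_1|,|b_2|\}\big), & b_1b_2>0,\\[2pt]
W\big(\min\{1,2|b_2|\},\ |b_1|\big), & b_1b_2<0.
\end{cases}
$$

In both cases the best outcome is unique.

**The general model.** Outside this case, the restriction to monotone equilibria matters.

- A like-biased second expert can strictly help under the standard assumptions on preferences, including the Crawford–Sobel condition (M) (Theorem 5.1).
- With constant biases and a suitable prior, he can raise the share of variance that the principal learns from almost zero to almost one (Theorem 5.2).
- With constant biases, a gain requires the more biased expert to speak last (Corollary 3.5). For a smooth prior it is negligible when the smaller bias is small (Proposition 5.3).

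**The argument.** We show that every equilibrium with like biases splits the states into finitely many blocks. Inside a block the action may move up and down. This conveys information, but it forces the later blocks to be wider. Under the uniform prior, the one-expert loss is a smooth function plus a rounding term, which arises because the number of messages is an integer. A second expert could at best save the rounding term, and we show that saving any of it costs more than it gains.

### 1.1 Related literature

Table 1 compares our results with those of Krishna and Morgan (2001), the closest work.

**Table 1: Two experts who speak in turn**

| Question | Krishna and Morgan | This paper |
|---|---|---|
| Like biases, uniform–quadratic | No gain in monotone equilibria | No gain in any equilibrium |
| Like biases, general preferences | No gain in monotone equilibria | Non-monotone equilibria can gain |
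| Opposing biases | Partly revealing equilibria can beat one expert | The best equilibrium in the uniform–quadratic case |

*Sequential advice.* Krishna and Morgan (1999, 2001) recognized that non-monotone equilibria exist. We claim no novelty for their existence or for the monotone case. The device that reveals low states in Section 4.2 is also theirs; our contribution there is the matching bound on all equilibria. Miura (2014) and Kawai (2015) study full revelation with sequential messages on other state spaces.

*Other protocols.* Simultaneous reports can be checked against each other, which permits much more revelation (Battaglini 2002; Ambrus and Takahashi 2008; Gick 2008). Non-monotone equilibria arise with one expert when there is a conversation (Krishna and Morgan 2004) or a privately informed receiver (Chen 2009).

*Bounds on the value of advice.* Our block inequality adapts the envelope calculation that Goltsman et al. (2009) use to bound mediation. We also use the identity of Jain and Roy (2026, Lemma 3.1), which writes the one-expert loss as the mediation loss plus a square.

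**Roadmap.** Section 2 presents the model, and Section 3 derives the structure of equilibria. Section 4 solves the uniform case. Section 5 shows when a like-biased expert helps, and Section 6 concludes.

## 2 Model

### 2.1 Players, timing and equilibrium

The state $\theta\in[0,1]$ has distribution $F$ with a continuous, strictly positive density $f$. The principal chooses an action $y$ and loses $(y-\theta)^2$. Expert $i$ loses $(y-\theta-b_i)^2$, where $b_i\ne0$. Play proceeds in four steps.

1. Both experts observe $\theta$.
2. Expert 1 sends a public message $m_1\in[0,1]$.
3. Expert 2 sends a public message $m_2\in[0,1]$.
4. The principal acts.

We study perfect Bayesian equilibria in Borel strategies, which may be mixed. Each expert optimizes at every state, and expert 2 does so after every $m_1$. The action $y(m_1,m_2)$ is the mean of a belief on $[0,1]$, so it lies in $[0,1]$. Bayes' rule gives

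$$
\mathbb E[\theta\mid y]=y. \tag{1}
$$

An *outcome* is a joint law of $(\theta,y)$, and its *loss* is $L=\mathbb E(y-\theta)^2$. It is *monotone* if $y$ is almost surely a nondecreasing function of $\theta$.

Each first message determines a *menu* $\{y(m_1,m_2):m_2\in[0,1]\}$. Expert 1 picks a menu, and expert 2 picks from it an action nearest to $\theta+b_2$. To construct an equilibrium we specify menus and optimal choices, reach each action on the path through one message pair, and check (1). Other message pairs are supported by point beliefs.

Replacing $(\theta,y)$ by $(1-\theta,1-y)$ reverses both biases. We call this *reflection*.

### 2.2 One expert

The principal can reproduce any one-expert equilibrium by ignoring the other expert. By Crawford and Sobel (1982), the equilibria with one expert of bias $b>0$ are the finite partitions whose cutoffs $t_k$ and cell means $\mu_k$ satisfy

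$$
t_k+b=\tfrac12(\mu_k+\mu_{k+1}). \tag{2}
$$

Suppose the density equals one on an interval of length $r$. Then successive cells grow by $4b$, and a $j$-cell equilibrium exists if and only if $2bj(j-1)<r$. Its loss is

$$
W_j(r,b)=\frac{r^3}{12j^2}+\frac{(j^2-1)b^2r}{3}.
$$

We use this formula for every integer $j\ge1$, and write $W(r,b)$ for the loss of the finest equilibrium. Expanding the square verifies the identity of Jain and Roy (2026), here scaled to length $r$:

$$
3W_j(r,b)=br^2-b^2r+r\sigma_j^2,\qquad \sigma_j=\frac r{2j}-jb. \tag{3}
$$

**Lemma 2.1 (The rounding term).**

(i) *The finest equilibrium is strictly better than every coarser one, and its shortest cell has length at most $4b$. Moreover $W=\min_{j\ge1}W_j$, so $W$ is strictly increasing in $r$.*

(ii) *Suppose $\sigma_j=x+\Delta$ for some $j$, with $x\ge-b$ and $\Delta\ge0$. Then*

$$
3W(r,b)\le br^2-b^2r+r(x^2+E),
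$$

*where $E=0$ if $x\ge b$, and $E=(x+b)\Delta$ otherwise.*

*Proof.* (i) The sequence $\sigma_j$ is decreasing, and

$$
\sigma_j+\sigma_{j+1}=(2j+1)\Big(\frac r{2j(j+1)}-b\Big).
$$

So $\sigma_{j+1}^2<\sigma_j^2$ exactly when a $(j+1)$-cell equilibrium exists. If the finest equilibrium has $N$ cells, then $r\le2bN(N+1)$. Its shortest cell therefore has length $2(\sigma_N+b)\in(0,4b]$.

(ii) By (i), $\sigma_N^2\le\min\{(x+\Delta)^2,b^2\}$. If $x\ge b$, this is at most $x^2$. Otherwise put $\Delta'=\min\{\Delta,b-x\}$. Then $\sigma_N^2\le(x+\Delta')^2\le x^2+(x+b)\Delta$. ∎

The next lemma holds for every prior. It is a version of the comparison made by Krishna and Morgan (2001); see also Chen and Gordon (2015).

**Lemma 2.2 (Removing slack).** *If a finite partition satisfies $t_k+b\le\frac12(\mu_k+\mu_{k+1})$ at every cutoff, some one-expert equilibrium with bias $b$ has weakly smaller loss.*

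*Proof.* Consider all partitions with the same number of cells that satisfy these inequalities. Allow degenerate cells, whose mean is their endpoint. This set is compact, so it contains a partition of least loss. Every cell except the first has length at least $2b$.

If inequality $k$ were strict, we could raise $t_k$ slightly. This raises $\mu_k$ and $\mu_{k+1}$, so the other inequalities survive. It lowers the loss, because the transferred states are nearer to $\mu_k$ than to $\mu_{k+1}$. Hence (2) holds at every cutoff. Delete the first cell if it is degenerate. ∎

## 3 What Every Equilibrium Looks Like

### 3.1 Incentives in one direction

We use two consequences of quadratic loss.

- **(F1)** If $y'$ is optimal for expert 2 in a menu at state $\theta'$, and $z$ is optimal in the same menu at $\theta<\theta'$, then $z\le y'$.
- **(F2)** If $b_1\le b_2$ and expert 2 weakly prefers the lower of two actions, so does expert 1.

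Given a set $\Gamma$ of state–action pairs, we say that $\theta$ *uses* $y$ if $(\theta,y)\in\Gamma$.

**Lemma 3.1 (One-sided incentives).** *Let $b_1\le b_2$. Every equilibrium has a Borel set $\Gamma\subset(0,1)\times[0,1]$ of probability one with the following properties.*

(a) *If $\theta$ uses $y$, then $y$ is optimal for expert 2 at $\theta$ in some menu, and expert 1's equilibrium loss at $\theta$ is $(y-\theta-b_1)^2$.*

(b) *Every used action $y$ is used by some state $\theta\ge y$ and by some state $\theta\le y$.*

(c) *If $\theta\le\theta'$ use $y$ and $y'$, then $|y-\theta-b_1|\le|y'-\theta-b_1|$.*

*If $b_1\ge b_2$, the same holds with $\theta\ge\theta'$ in (c).*

*Proof.* Let $v(\theta)$ be expert 1's expected equilibrium loss. Let $N(\theta)$ be the set of actions that are optimal for expert 2 at $\theta$ in some menu. Take $\theta<\theta'$ and $y'\in N(\theta')$. At $\theta$, expert 1 can pick the corresponding menu, so (F1) and (F2) give

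$$
v(\theta)\le(y'-\theta-b_1)^2. \tag{4}
$$

Averaging over the equilibrium actions at $\theta'$ shows that $v(\theta)+2(1+|b_1|)\theta$ is nondecreasing. Thus $v$ has at most countably many discontinuities.

At an interior continuity point $\theta'$, let $\theta\uparrow\theta'$ in (4). Every action in $N(\theta')$ then costs expert 1 at least $v(\theta')$. His equilibrium lottery costs $v(\theta')$ on average, so it is concentrated on the at most two actions that cost exactly $v(\theta')$.

Let $\Gamma_0$ consist of the interior continuity points, each paired with the atoms of its lottery. This is a Borel set of probability one satisfying (a) and (c). By (1), for almost every $y$ the conditional law of $\theta$ has mean $y$ and is carried by the section of $\Gamma_0$ at $y$. Keeping a Borel set of such actions of probability one gives (b). The last statement follows by reflection. ∎

For the rest of this section both biases are positive, and $b=\min\{b_1,b_2\}$.

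**Lemma 3.2 (Like biases).** *Every equilibrium has a Borel set $\Gamma$ of probability one such that*

$$
|y-\theta-b|\le|y'-\theta-b|\quad\text{whenever }\theta\le\theta'\text{ use }y\text{ and }y', \tag{5}
$$

*and states above $1-b$ use only the largest action. If $b_1\ge b_2$, the outcome is monotone.*

*Proof.* Start with the set from Lemma 3.1. Above $1-b$ both experts want the highest possible action, so they obtain the largest action in any menu. If $b_1\le b_2$, then (5) is part (c).

Now let $b_1\ge b_2$. Suppose $\theta<\theta'$ use $y>y'$. By (b), we may raise $\theta'$ so that $\theta'\ge y'$. By (c), $(y+y')/2\ge\theta'+b_1$, and hence $(y-y')/2\ge b_1$.

At $\theta$, let expert 1 pick the menu in which $y'$ is optimal at $\theta'$. Any response $z$ satisfies $\min\{y',2(\theta+b_2)-y'\}\le z\le y'$. Therefore

$$
\frac{z+y}2\ge\min\Big\{\frac{y+y'}2,\ \theta+b_2+\frac{y-y'}2\Big\}>\theta+b_1.
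$$

Expert 1 strictly prefers $z$ to $y$, contradicting (a). So the outcome is monotone. Delete the countably many states that use two actions.

Finally, let $\theta<\theta'$ use $y<y'$, and suppose expert 2 strictly prefers $y'$ at $\theta$. From a menu containing $y'$ he would choose some $z>y$ that he strictly prefers to $y$. Expert 1, whose bias is at least as large, would also strictly prefer $z$. This contradicts (a) and proves (5). ∎

### 3.2 Blocks

Condition (5) limits how the action can return after a fall. Suppose $\theta\le\theta'\le\theta''$ use $y,y',y''$, with $y'<\min\{y,y''\}$. Then $\theta+b\ge(y+y')/2$ and $\theta'+b\le(y'+y'')/2$. Subtracting gives

$$
y''\ge y+2(\theta'-\theta). \tag{6}
$$

**Lemma 3.3 (Finitely many blocks).** *There are points $0=t_0<\dots<t_K=1$ and numbers $a_1,\dots,a_K$ with the following properties. Write $B_k=(t_{k-1},t_k)$ and $\mu_k=\mathbb E[\theta\mid B_k]$.*

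(i) *The block containing $\theta$ is almost surely a function of $y$.*

(ii) *For every $\theta\in[t_{k-1},t_k)$, the infimum of the actions used above $\theta$ is $a_k$.*

(iii) *$a_k\le\mu_k$, and the last block uses only the action $a_K=\mu_K$.*

(iv) *$t_k+b\le\frac12(a_k+a_{k+1})$ for $1\le k<K$.*

*Proof.* For $\theta<1$, let $a(\theta)$ be the infimum of the actions used strictly above $\theta$. This function is nondecreasing. Call $t\in(0,1)$ a *cut* if, for some $z$, it is the supremum of the states that use an action below $z$.

Fix such $t$ and $z$, so that $a(t)\ge z$. We claim that any action $y$ used at a state $\theta<t$ is below $a(t)$. This is clear if $y<z$. Otherwise choose $\theta'\in(\theta,t]$ that uses an action below $z$. Applying (6) to all states above $t$ gives $a(t)\ge y+2(\theta'-\theta)>y$.

Thus $\{\theta<t\}=\{y<a(t)\}$ almost surely. By (1), $y\le t$ almost surely on this event, so $a(t-)\le t$.

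For $\theta<t$ we have $a(\theta)<z$, so $a(\theta)$ is approached by actions below $z$ used in $(\theta,t]$. Comparing these with the actions used above $t$, (5) gives $\theta+b\le(a(\theta)+a(t))/2$. Letting $\theta\uparrow t$,

$$
t+b\le\tfrac12\big(a(t-)+a(t)\big).
$$

In particular $a(t)\ge t+2b$. Two cuts $t<t'$ therefore satisfy $t+2b\le a(t)\le a(t'-)\le t'$, so there are finitely many cuts. Take them as $t_1,\dots,t_{K-1}$.

If $a(\theta)<z<a(\theta')$, then $z$ defines a cut in $(\theta,\theta']$. Hence $a$ equals a constant $a_k$ on $[t_{k-1},t_k)$. This proves (i), (ii) and (iv).

By (1) and (i), the mean action in $B_k$ is $\mu_k$, so $a_k\le\mu_k$. By Lemma 3.2, $a_K$ is the largest action. This completes (iii). ∎

We call $a_k$ the *floor* of block $k$. The lemma does not require a block to use finitely many actions.

### 3.3 The loss in a block

Let $M_k$ be the probability of $B_k$, and let $L_k=\mathbb E[(y-\theta)^2;B_k]$. When $\theta$ uses $y$, put $u(\theta)=(y-\theta-b)^2$. By (5), $u$ is well defined and $u(\theta)+2(1+b)\theta$ is nondecreasing. Extend $u$ to $(0,1)$ so as to keep this property, and let $u_k=u(t_{k-1}+)$.

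For $k\ge2$, every action in $B_k$ is at least $a_k\ge t_{k-1}+2b$. Hence

$$
u_k\ge(a_k-t_{k-1}-b)^2\qquad(k\ge2). \tag{7}
$$

**Lemma 3.4 (Block inequality).** *On $B_k$, let $w(\theta)=(F(t_k)-F(\theta))/f(\theta)$. Then*

$$
3L_k\ge M_k(u_k-b^2)+2b\,\mathbb E[w;B_k]-2\,\mathbb E\big[(w-t_k+\theta)(y-\theta);B_k\big]. \tag{8}
$$

*Proof.* If $\theta'$ uses $y'$, then (5) gives $u(\theta)\le(y'-\theta-b)^2$ for almost all $\theta<\theta'$, with equality at $\theta'$. So $u'(\theta)\ge-2(y-\theta-b)$ almost surely.

A nondecreasing function grows by at least the integral of its derivative, so $u(\theta)\ge u_k+\int_{t_{k-1}}^\theta u'$. Integrating against $f$ gives

$$
\mathbb E[u;B_k]\ge M_ku_k-2\,\mathbb E[w\,(y-\theta-b);B_k].
$$

By (1) and Lemma 3.3(i), $y-\theta$ is orthogonal on $B_k$ to every bounded function of $y$. Therefore $\mathbb E[u;B_k]=L_k+b^2M_k$ and $\mathbb E[(t_k-\theta)(y-\theta);B_k]=L_k$. Substitution gives (8). ∎

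**Corollary 3.5 (Where a gain must come from).** *For any prior, an equilibrium with like biases can beat the best equilibrium with the less biased expert alone only if it is non-monotone and $|b_1|<|b_2|$.*

*Proof.* For a monotone outcome, intersect $\Gamma$ with the graph of the action function. Lemma 3.3(ii) then gives $y=a_k$ on $B_k$, so $a_k=\mu_k$. Apply Lemmas 3.3(iv) and 2.2. The condition on the biases follows from Lemma 3.2. ∎

## 4 The Best Equilibrium under a Uniform Prior

**Theorem 4.1 (The value of two experts).** *Let $\theta$ be uniform. The principal has a unique best equilibrium outcome.*

(i) *If $b_1b_2>0$, it is the finest equilibrium with the less biased expert alone. Its loss is $W(1,\min\{|b_1|,|b_2|\})$.*

(ii) *If $b_1b_2<0$, let $R=\min\{1,2|b_2|\}$. Let $I$ be the end interval of length $R$ in the direction of expert 2's bias. The best outcome reveals the state outside $I$, and divides $I$ into the finest one-expert partition for bias $b_1$. Its loss is $W(R,|b_1|)$.*

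### 4.1 Proof for like biases

By reflection, take both biases positive. The stated outcome is an equilibrium, so it remains to bound the others. Fix any equilibrium and its blocks, with lengths $\ell_k$. Here $w=t_k-\theta$, and (8) becomes

$$
3L_k\ge b\ell_k^2-b^2\ell_k+\ell_ku_k. \tag{9}
$$

*Step 1: the first block.* Define

$$
p_1=\max\{a_1,\min\{b,\ell_1/2\}\},\qquad p_k=a_k-t_{k-1}\quad(k\ge2).
$$

We claim that $u_k\ge(p_k-b)^2$ for all $k$. For $k\ge2$ this is (7). For $k=1$ it is immediate if $a_1\ge b$, or if $a_1<b\le\ell_1/2$. In the remaining case $p_1=\ell_1/2<b$.

Suppose the claim fails in that case, and choose $z$ with $\ell_1/2<z<b-\sqrt{u_1}$. States near zero use only actions above $z$, while the mean action in $B_1$ is $\ell_1/2$. So the infimum $t$ of the states that use an action at most $z$ lies in $(0,\ell_1)$.

Let $\bar z$ be the infimum of the actions above $z$ that are used above $t$, with $\inf\emptyset=\infty$. By (6), an action $y$ used at $\theta<t$ satisfies $y+2(t-\theta)\le\bar z$. Hence $\{\theta<t\}=\{z<y<\bar z\}$ almost surely. Then (1) gives $t/2>z>\ell_1/2$, a contradiction.

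*Step 2: adding the lengths.* Put

$$
h_k=\ell_k-p_k,\qquad d_k=\frac{\ell_k}2-p_k,\qquad e_k=p_{k+1}-h_k-2b\quad(k<K).
$$

By Lemma 3.3, $d_k\ge0$, $d_K=0$ and $e_k\ge0$. Also $h_k\ge p_k\ge p_1>0$. The lengths increase, because $\ell_{k+1}\ge2p_{k+1}>2h_k\ge\ell_k$. Hence $1-t_k\ge(K-k)/K$.

We have $p_{k+1}=p_k+2b+2d_k+e_k$ and $\sum_k(p_k+d_k)=1/2$. Together these give

$$
\frac1{2K}-Kb=(p_1-b)+\Delta,\qquad
\Delta=\frac1K\sum_{k<K}\Big[\big(2(K-k)+1\big)d_k+(K-k)e_k\Big].
$$

Lemma 2.1(ii), with $x=p_1-b$, now yields

$$
3W(1,b)\le b-b^2+(p_1-b)^2+p_1\Delta. \tag{10}
$$

*Step 3: adding the losses.* Let $q_k=(p_k-b)^2-2bt_{k-1}$. Direct expansion gives

$$
q_{k+1}-q_k=2\ell_kd_k+e_k(2h_k+2b+e_k)\ge4p_1d_k+2p_1e_k.
$$

Sum (9), using Step 1 and $\sum_k(\ell_k^2+2t_{k-1}\ell_k)=1$:

$$
\begin{aligned}
3L&\ge b-b^2+\sum_k\ell_kq_k\\
&=b-b^2+q_1+\sum_{k<K}(1-t_k)(q_{k+1}-q_k)\\
&\ge b-b^2+(p_1-b)^2+\tfrac43p_1\Delta.
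\end{aligned} \tag{11}
$$

The last line uses $2(K-k)+1\le3(K-k)$.

Comparing (10) and (11) gives $L\ge W(1,b)+p_1\Delta/9$. If $L=W(1,b)$, every $d_k$ and $e_k$ is zero. Then $\ell_{k+1}=\ell_k+4b$, and (9) gives $L_k\ge\ell_k^3/12$. This is the loss from pooling the block, so $y$ is constant on it. The outcome is thus a one-expert equilibrium, and by Lemma 2.1(i) it is the finest. ∎

### 4.2 Proof for opposing biases

By reflection, let $b_1=-\beta<0<b_2=c$. Put $s=1-R$. We omit the bias $\beta$ from $W$ and $W_j$.

*Step 1: the equilibrium.* Take the finest partition of $[s,1]$ for bias $-\beta$, and offer each of its actions as a singleton menu. If $s=0$, this completes the construction. If $s>0$, also offer the menus $\{m\}\cup[m+2c,1]$ for $m\in[0,s]$. From such a menu expert 2 chooses $m$ when $\theta\le m$. When $\theta>m$, he chooses an action at least $\min\{1,\theta+c\}$.

At $\theta\le s$, every menu yields an action at least $\theta$. Expert 1 therefore does best with $m=\theta$.

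At $\theta>s$, a non-singleton menu leaves him at distance at least $\beta+\min\{c,1-\theta\}$ from his ideal. His best singleton is within $\beta+c$, since no cell is longer than $2c$. It is also within $\beta+1-\theta$. Indeed, the highest singleton is at least $1-2\beta$ by Lemma 2.1(i), so it either lies in $[\theta-\beta,1]$ or is at most $\beta$ below his ideal. He therefore follows the partition. Condition (1) holds, and the loss is $W(R)$.

*Step 2: high actions cannot be blocked.* Now fix any equilibrium, with $\Gamma$ from Lemma 3.1. Let $Z$ be the set of actions used above $s$. By (b), each $z\in Z$ is used by some state $\theta'>s$ with $\theta'\ge z$. For any $z'\in(z,1]$,

$$
\frac{z+z'}2\le\frac{\theta'+1}2<\theta'+c,
$$

so expert 2 would prefer $z'$. Hence $z$ is the largest action of some menu. By (F2), that menu gives expert 1 something at least as good as $z$ in every state. Thus

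$$
|y-\theta+\beta|\le|z-\theta+\beta|\quad\text{for all }(\theta,y)\in\Gamma,\ z\in Z. \tag{12}
$$

If $z<z'$ belong to $Z$, apply (12) at a state $\theta\le z'$ that uses $z'$. This gives $z'-z\ge2\beta$. So $Z$ is finite, say $Z=\{a<z_1<\dots<z_n\}$.

If $n=0$, then $L\ge R^3/12\ge W(R)$. Equality requires zero loss below $s$, the midpoint action above $s$, and a finest partition with one cell. This is the stated outcome.

Suppose $n\ge1$. Let $t=(a+z_1)/2+\beta>s$, and put

$$
\eta=t-s,\qquad h=t-a,\qquad r=1-t=R-\eta.
$$

By (12), the action is $a$ on $(s,t)$, and $z_1,\dots,z_n$ are used only on $[t,1]$. By (1) and (12), they form a one-expert equilibrium there. Its cells have half-lengths $h-2\beta,\dots,h-2n\beta>0$, and its loss is $W_n(r)$.

*Step 3: the lowest of these actions.* States below $s$ may also use $a$. So (1) gives $a\le(s+t)/2$, that is, $h\ge\eta/2$.

Let $J=\mathbb E[(\theta-a)^2;y=a]$. For $\lambda>0$, put $\psi(\theta)=(\theta-a)^2+\lambda(\theta-a)$. By (1), $J=\mathbb E[\psi;y=a]$. Since $\psi$ is negative only on $(a-\lambda,a)$,

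$$
J\ge\int_s^t\psi+\int_{(a-\lambda,a)\cap(-\infty,s]}\psi. \tag{13}
$$

*Case $h\le\eta$.* Here $a-h\le s\le a$. Taking $\lambda=h$ gives $J\ge2h^3/3$, the loss of one more cell of length $2h$. Hence

$$
L\ge W_{n+1}(r+2h)\ge W(r+2h)\ge W(R).
$$

Equality requires $2h=\eta$, the finest partition of $[s,1]$, and zero loss below $s$. This is again the stated outcome.

*Case $h>\eta$.* Taking $\lambda=\eta$ gives $J\ge\eta h^2-\eta^3/3\ge\frac23\eta h^2$. Let $p=h-2n\beta>0$ and $x=p-\beta$. Adding the cell lengths gives

$$
\frac r{2n}=h-(n+1)\beta,\qquad x=\frac r{2n}-n\beta,\qquad x^2+2\beta r=(h-\beta)^2.
$$

Apply Lemma 2.1(ii) at length $R$, with $j=n$ and $\Delta=\eta/(2n)$. Subtracting (3) at length $r$ gives

$$
3\big(W(R)-W_n(r)\big)\le\eta(h^2-2\beta h+\beta\eta)+RE\le\eta h^2+RE.
$$

If $p\ge2\beta$, then $E=0$. Otherwise $p<h/2$. Since $R/(2n)<3h/2$, we get $RE=p\eta R/(2n)<\frac34\eta h^2$. Either way $W(R)-W_n(r)<\frac23\eta h^2\le J$, so $L>W(R)$. ∎

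### 4.3 What the theorem says

*Why a like-biased expert is useless here.* A block that conveys information has its floor below its mean. Low floors change how the blocks fit into $[0,1]$, which can reduce the rounding term. By (10), the saving in $3L$ is at most $p_1\Delta$. By (11), the cost is at least $\frac43p_1\Delta$.

*Who should speak last.* With opposing biases, the second speaker determines how much of the state space stays unrevealed.

**Corollary 4.2 (The order of speaking).** *Suppose the biases are opposed and the smaller absolute bias is $\beta<1/2$. If the less biased expert speaks last, the best loss is $\frac23\beta^3$. The other order is strictly worse unless the absolute biases are equal.*

*Proof.* In the first order, $R=2\beta$ and $|b_1|\ge\beta$. The end interval is then one cell, with loss $(2\beta)^3/12$. With unequal absolute biases, the other order gives $W(R',\beta)$ for some $R'>2\beta$. Apply Lemma 2.1(i). ∎

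For example, one expert with bias $1/10$ leaves a loss of about $0.0308$. A more biased expert on the same side changes nothing. A more biased expert on the other side, speaking first, lowers the loss to about $0.0007$.

## 5 When a Like-Biased Expert Helps

Both examples in this section have the same form. Expert 1 chooses between a low action and a menu containing a middle and a high action. We use state spaces other than $[0,1]$ to keep the numbers simple; rescaling restores the unit interval.

### 5.1 A counterexample under the standard assumptions

In the general model of Krishna and Morgan, a player with bias $b$ has a smooth utility $U(y,\theta,b)$ with $U_{yy}<0$, $U_{y\theta}>0$ and $U_{yb}>0$. The principal has $b=0$. Condition (M) of Crawford and Sobel concerns sequences of cutoffs that solve the one-expert indifference equations from a common starting point. It requires that raising the first cutoff raises all later ones.

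**Theorem 5.1 (The monotonicity restriction cannot be dropped).** *There is a uniform-prior model that satisfies these assumptions and (M) for all $b\ge0$, and there are biases $0<b_1<b_2$, for which a pure two-expert equilibrium strictly beats every equilibrium with either expert alone.*

*Proof.* Let $\theta$ be uniform on $[0,54]$, and let

$$
U(y,\theta,b)=-\big(y-\theta-b\,g(\theta)\big)^2.
$$

Here $g$ is smooth and nondecreasing, with $g=1$ on $[0,16]$ and $g=2$ on $[16.1,54]$. The three derivative conditions hold. With one expert, the cell lengths satisfy

$$
\ell_{k+1}=\ell_k+4b\,g(t_k). \tag{14}
$$

Since $g$ is nondecreasing, (M) follows by induction. We report losses multiplied by $54$.

Take $b_1=4$ and $b_2=7$, with menus $\{5\}$ and $\{9,35\}$. Expert 2 switches from $9$ to $35$ at $\theta=15$. Expert 1 prefers $5$ to $9$ below $\theta=3$, and prefers $5$ to $35$ below $\theta=16$. The outcome is as follows.

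| States | $[0,3)$ | $(3,15)$ | $(15,16)$ | $(16,54]$ |
|---|---|---|---|---|
| Action | $5$ | $9$ | $5$ | $35$ |

Each action is the mean of the states that induce it. For the action $5$, this mean is $(4.5+15.5)/4$. So this is an equilibrium, and its loss is

$$
39+144+\frac{331}3+\frac{38^3}{12}=4866.
$$

Consider expert 1 alone. By (14), every cell but the first is longer than $16$. A cutoff at or above $16.1$ would be followed by a cell of length at least $48$, which does not fit. So there are at most two cutoffs, all below $16.1$. A single cutoff solves $54-2t=16g(t)$ and so exceeds $16$. Two cutoffs satisfy $t_2=2t_1+16$, so $t_1<0.05$ and $t_2>16$.

In every case, neither $(0.05,16)$ nor $(16.1,54)$ contains a cutoff. The loss is at least $(15.95^3+37.9^3)/12>4874$.

With expert 2 alone, three cells do not fit, and the only possible cutoff is $13$. The loss is at least $(13^3+41^3)/12>5926$. ∎

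The bias rises just above $16$, which holds the top cutoff almost fixed. The lower block can then convey information at almost no cost to the block above it.

### 5.2 How large can the gain be?

The gain in that example is small. We now return to the constant biases of Section 2 and show that the gain can be almost the whole value of information. Condition (M) is not imposed. By Corollary 3.5, the gain is still due to non-monotonicity.

**Theorem 5.2 (From almost nothing to almost everything).** *For every $\delta>0$ there are a continuous positive density and biases $0<b_1<b_2$ with the following properties. Every equilibrium with either expert alone has loss at least $(1-\delta)\operatorname{Var}\theta$. Some pure two-expert equilibrium has loss at most $\delta\operatorname{Var}\theta$.*

*Proof.* Use the state space $[0,10]$. Fix $\varepsilon\in(0,1/40)$, and let $b_1=1+2\varepsilon$ and $b_2=3$. Offer the menus $\{8\varepsilon\}$ and $\{2,9\}$. Optimal choices give the actions in the table. Choose a prior with the relative masses and means shown, where $q=7\varepsilon/(3-8\varepsilon)\in(2\varepsilon,2.5\varepsilon)$.

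| States | $[0,2\varepsilon)$ | $(2\varepsilon,2.5)$ | $(2.5,3.5+2\varepsilon)$ | $(3.5+2\varepsilon,10]$ |
|---|---|---|---|---|
| Action | $8\varepsilon$ | $2$ | $8\varepsilon$ | $9$ |
| Relative mass | $1$ | $1$ | $q$ | $\varepsilon^2$ |
| Mean | $\varepsilon$ | $2$ | $3$ | $9$ |

Since $(\varepsilon+3q)/(1+q)=8\varepsilon$, condition (1) holds and this is an equilibrium.

Such a density can be built from a small positive constant and one continuous bump in each interval. The second interval's mass can be concentrated as near to $2$ as we wish. In the limit,

$$
\mathbb E[\theta\mid\theta>1.5]\to2+\frac{q+7\varepsilon^2}{1+q+\varepsilon^2}<2+3\varepsilon.
$$

Choose the density so that $\mathbb E[\theta\mid\theta>1.5]<2+3\varepsilon$ and the second interval has conditional variance below $\varepsilon$. We also have $\mathbb E[\theta\mid\theta>2.5]\le3+6\varepsilon^2/q<3+3\varepsilon$. Treating $t\le1.5$ and $t\in[1.5,2.5]$ separately gives

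$$
\mathbb E[\theta\mid\theta>t]<t+2b_1\qquad\text{for all }t\in[0,2.5].
$$

By (2), a one-expert cutoff $t$ with bias $b$ requires $\mathbb E[\theta\mid\theta>t]\ge t+2b$. Either expert alone therefore pools all of $[0,2.5]$.

As $\varepsilon\to0$, the prior converges to equal masses at $0$ and $2$. The prior variance and the loss from pooling $[0,2.5]$ both tend to $1$. The two-expert loss tends to $0$. ∎

### 5.3 Small biases

For a fixed smooth prior, the conclusion of Theorem 4.1(i) survives to first order.

**Proposition 5.3 (No first-order gain).** *Let $f$ be positive and continuously differentiable, and let*

$$
\kappa=\frac23\int_0^1f(\theta)^{1/3}\int_0^\theta f(x)^{2/3}\,dx\,d\theta.
$$

*Let both biases be positive. As $b=\min\{b_1,b_2\}\to0$, the best two-expert loss is $\kappa b+o(b)$, uniformly in the larger bias and the order of speaking. The best loss with the less biased expert alone is also $\kappa b+o(b)$.*

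The proof is in Appendix A. Dilmé (2022) studies small-bias asymptotics with one expert. The new part here is the bound on all two-expert equilibria.

## 6 Discussion and Conclusion

### 6.1 Implications

*A like-biased expert can change what the first one says.* By overshooting, he withdraws a moderate action from states in which the first expert wants it. Those states join a low action and raise its mean, which makes low states more willing to accept it.

*His value depends on the environment.* In the uniform–quadratic model, this device damages communication about higher states by more than it gains. When higher states are rare, or their partition barely responds, it can be worth using.

### 6.2 Limitations

We consider two perfectly informed experts who speak once each, and we select the principal's best equilibrium. The construction for opposing biases relies on beliefs off the equilibrium path. In the two examples of Section 5, every action in every menu is used. The prior in Theorem 5.2 is tailored to the biases, so that theorem does not show that large gains are typical. We do not know whether Theorem 4.1(i) extends exactly to all log-concave priors.

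## Appendix A: Proof of Proposition 5.3

Let $C$ be a Lipschitz constant of $\log f$. Put $\varphi=f^{2/3}$ and $\Phi(\theta)=\int_0^\theta\varphi$.

For an interval $[t,t+\ell]$ with conditional mean $\mu$, let $P=\mu-t$ and $H=t+\ell-\mu$. Then

$$
\frac HP=\frac{\int_0^\ell(\ell-x)f(t+x)\,dx}{\int_0^\ell xf(t+x)\,dx}=1-\frac{f'(t)}{3f(t)}\,\ell+o(\ell),
$$

uniformly in $t$. Consequently

$$
e^{-C\ell}\le H/P\le e^{C\ell},\qquad H^2\varphi(t+\ell)=e^{o(\ell)}P^2\varphi(t). \tag{15}
$$

The first relation holds for every interval, and the second holds uniformly as $\ell\to0$.

*Step 1: blocks are short.* For the lower bound it suffices to consider equilibria with $L\le(\kappa+1)b$. Define $P_k,H_k,\ell_k$ for each block, and let $p_k=a_k-t_{k-1}\in[0,P_k]$. Lemma 3.3 gives

$$
p_{k+1}\ge H_k+2b. \tag{16}
$$

By (15), $P_{k+1}\ge e^{-C\ell_k}P_k$, so $P_k\le e^CP_K$. Hence $\ell_k\le(1+e^C)e^C\ell_K$. The last block is pooled and loses at least $(\min f)\ell_K^3/12$. Therefore $\bar\ell=\max_k\ell_k=O(b^{1/3})$.

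*Step 2: the lower bound.* Let $z_k=p_k^2\varphi(t_{k-1})$. Since $H_k=(\frac12+o(1))\ell_k$, relations (15) and (16) give

$$
z_{k+1}\ge e^{o(\ell_k)}z_k+(2+o(1))\,b\,\big(\Phi(t_k)-\Phi(t_{k-1})\big). \tag{17}
$$

The errors are uniform and $\sum_k\ell_k=1$. Iterating gives $z_k\ge(2-o(1))\,b\,\Phi(t_{k-1})$.

In (8), we have $w\ge0$ and $|w-t_k+\theta|=O(\bar\ell^{\,2})$. The last terms of (8) therefore sum to $O(\bar\ell^{\,2}\sqrt L)=O(b^{7/6})$. Also $u_1\ge0$, and (7) gives $u_k\ge p_k^2-2b\bar\ell$ for $k\ge2$. Summing (8),

$$
3L\ge(2-o(1))\,b\sum_kM_k\frac{\Phi(t_{k-1})}{\varphi(t_{k-1})}-o(b)=3\kappa b-o(b),
$$

because the sum converges to $\int f\Phi/\varphi$.

*Step 3: the upper bound.* Starting from $t_0=0$, construct cells with $P_1=2b$ and $P_{k+1}=H_k+2b$ for as long as they fit in $[0,1]$. By (15), $2bke^{-C}\le P_k\le2bke^C$. Hence there are $O(b^{-1/2})$ cells. Each has length $O(\sqrt b)$, and so does the leftover interval, in which the next cell does not fit.

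With $z_k=P_k^2\varphi(t_{k-1})$, relation (17) now holds with equality up to an added $O(b^2)$. So $z_k=2b\,\Phi(t_{k-1})+o(b)$ uniformly. Cell $k$ loses $(1+o(1))M_kP_k^2/3$, and these losses sum to $\kappa b+o(b)$.

Merge the leftover interval into the last cell. This adds $O(b^{3/2})$ to the loss and weakly raises that cell's mean, so Lemma 2.2 applies. It gives a one-expert equilibrium with loss at most $\kappa b+o(b)$. Every one-expert outcome is also a two-expert outcome, so Steps 2 and 3 prove both statements. ∎
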